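# Isomorphism conjectures with proper coefficients, via localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Cortiñas and Ellis on isomorphism conjectures with proper coefficients. Its four $K$-theoretic cases follow from one argument, which filters perfect complexes by the dimension of their support and inverts one invariant function at each step. The argument also proves more: the strong isomorphism conjecture holds in integral $K$-theory for every family of subgroups and every $K$-excisive proper ring.

## 1. Introduction

### Setting

We use the definitions of [CE]. Let $G$ be a group and $\mathcal F$ a nonempty family of subgroups, closed under conjugation and under taking subgroups. A *$(G,\mathcal F)$-complex* is a $G$-simplicial set with stabilizers in $\mathcal F$. An *$\mathcal F$-equivalence* is a map of $G$-simplicial sets that is a weak equivalence on $H$-fixed points for all $H\in\mathcal F$.

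For a unital $G$-ring $R$ and a $G$-set $S$, let $R\rtimes_GS$ be the $\mathbb Z$-linear category with object set $S$ and
$$\hom(s,t)=\bigoplus_{gs=t}R\,g,\qquad (rg)(r'h)=r\,g(r')\,gh .$$
For $S=G/H$ it is equivalent to the crossed product ring $R\rtimes H$.

Let $E$ be nonconnective $K$-theory, $K\otimes\mathbb Q$, homotopy $K$-theory $KH$, Hochschild homology $HH$, or cyclic homology $HC$. For a possibly nonunital $G$-ring $P$, with unitalization $\tilde P=\mathbb Z\oplus P$, put
$$E_P(S)=\operatorname{fib}\big(E(\tilde P\rtimes_GS)\to E(\mathbb Z\rtimes_GS)\big).$$
A functor $M$ from $G$-sets to spectra defines the Davis–Lück homology theory [DL]
$$H^G(Y;M)=\int^{G/H}Y^H_+\wedge M(G/H).$$
The *strong isomorphism conjecture* for $(G,\mathcal F,E,P)$ says that $H^G(-;E_P)$ sends $\mathcal F$-equivalences to equivalences.

Write $E(R:A)=\operatorname{fib}(E(R)\to E(R/A))$. A ring $A$ is *$E$-excisive* if $E(\tilde A:A)\to E(R:A)$ is an equivalence whenever $A$ is an ideal in a unital ring $R$.

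Let $\mathbb Z^{\Delta^n}=\mathbb Z[t_0,\dots,t_n]/(\sum t_i-1)$. The ring of polynomial *functions* on a simplicial set $X$ is $\mathbb Z^X=\hom(X,\mathbb Z^{\Delta^\bullet})$. The support of a function is the subcomplex generated by the simplices on which it is nonzero. The functions with finite support form an ideal $\mathbb Z^{(X)}$.

A $G$-ring $P$ is *proper* over a locally finite $G$-simplicial set $X$ if it is a $\mathbb Z^{(X)}$-module and
$$f(pq)=(fp)q=p(fq),\qquad g(fp)=g(f)g(p),\qquad \mathbb Z^{(X)}P=P .$$
It is *$(G,\mathcal F)$-proper* if $X$ can be taken to be a $(G,\mathcal F)$-complex.

### Previous results

**Theorem (Cortiñas–Ellis [CE, Theorem 1.4]).** *Let $P$ be an $E$-excisive $G$-ring. The strong isomorphism conjecture for $(G,\mathcal F,E,P)$ holds in each of the following cases.*

1. *$E=HH$ or $HC$, and $\mathcal F$ contains the cyclic subgroups.*
2. *$E=KH$, and $P$ is $(G,\mathcal F)$-proper.*
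3. *$E=K$, and $P$ is proper over a $0$-dimensional $(G,\mathcal F)$-complex.*
4. *$E=K$, $\mathcal F$ contains the cyclic subgroups, and $P$ is a $(G,\mathcal F)$-proper $\mathbb Q$-algebra.*
5. *$E=K\otimes\mathbb Q$, $\mathcal F$ contains the cyclic subgroups, and $P$ is $(G,\mathcal F)$-proper.*

This is an algebraic counterpart of a theorem of Guentner, Higson and Trout [GHT]. Case 1 for trivial actions is due to Lück and Reich [LR]. Cortiñas and Tartaglia [CoT] later proved related results for certain operator algebras. I know of no other proof of the theorem above.

The proof in [CE] filters $P$ by ideals coming from the skeleta of $X$. These ideals need not be $K$-excisive. Cases 4 and 5 therefore pass through $KH$, cyclic homology, Chern characters, and Cortiñas's theorem on the obstruction to excision [Co]. That passage is the source of the hypotheses on $\mathbb Q$ and on cyclic subgroups.

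### What is new

**Theorem A.** *The strong isomorphism conjecture for $(G,\mathcal F,E,P)$ holds in each of the following cases.*

*(a) $E=HH$ or $HC$, and $\mathcal F$ contains the cyclic subgroups.*

*(b) $E=K$, $K\otimes\mathbb Q$ or $KH$, and $P$ is $E$-excisive and $(G,\mathcal F)$-proper.*

Part (a) gives case 1. Part (b) gives cases 2–5 and removes the hypotheses on dimension, on $\mathbb Q$, and on cyclic subgroups. To my knowledge this strengthening is new.

The proof is simpler in the following respects.

- Part (b) is a single argument, independent of (a). It uses no cyclic homology, Chern character, nil or infinitesimal $K$-theory, and it does not use [Co].
- The imprimitivity theorem and double coset analysis of [CE, §§10–11] are replaced by one Morita equivalence, (3) below.
- The appendix of [CE] is replaced by the short Lemma 5.
- Part (a) is checked one degree at a time, without computing any Hochschild homology.

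The one added input is the standard, nonequivariant localization theorem in $K$-theory. No result of [CE] is used.

Several ideas are borrowed. Reduction to induced coefficients is the strategy of [GHT] and [CE]. Categories with $G$-action serve as coefficients in [BR] and [BKW], and dg categories are applied to assembly maps in [BT]. Filtration by supports is classical; compare [TT] and [Ba]. The use of cones of scalars to generate thick subcategories comes from the work of Hopkins and Neeman [Ne]. The proof of (a) is a degreewise form of the cyclic nerve argument of [LR].

## 2. Results used

For a small dg category $\mathcal B$, let $D(\mathcal B)$ be the derived category of right dg modules. A set of objects *generates* $\mathcal B$ if every object is obtained from it in $D(\mathcal B)$ by shifts, cones and direct summands. A dg functor is a *Morita equivalence* if it is a quasi-isomorphism on all morphism complexes and its image generates.

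Nonconnective $K$-theory extends from $\mathbb Z$-linear categories to small dg categories, and has the following properties ([TT], [Sch]; for the dg formulation see [CiT] and [Ke, §4.6]).

**(K1)** It sends Morita equivalences to equivalences.

**(K2)** It commutes with filtered colimits. It sends disjoint unions, with zero morphisms between the pieces, to wedges.

**(K3)** Let $\mathcal B_0\subset\mathcal B$ be a full dg subcategory and $\mathcal B\to\mathcal B'$ a dg functor. Suppose that restriction identifies $D(\mathcal B')$ with the full subcategory of $D(\mathcal B)$ of modules that are acyclic on $\mathcal B_0$. Then there is a natural fibre sequence
$$K(\mathcal B_0)\to K(\mathcal B)\to K(\mathcal B').$$

The hypothesis of (K3) is the usual exactness condition $D(\mathcal B')\simeq D(\mathcal B)/D(\mathcal B_0)$. The nullhomotopy is natural because $\mathcal B_0$ maps into the full subcategory of contractible objects of $\mathcal B'$.

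At the end of the proof we use two excision theorems, both also used in [CE].

**(E1)** Every ring is $KH$-excisive [We].

**(E2)** For $k=\mathbb Z$ or $\mathbb Q$, a ring $A$ is $(K\otimes k)$-excisive if and only if $\operatorname{Tor}^{\tilde A}_i(k,A)=0$ for all $i\ge0$. See [Su] for $\mathbb Z$, and [Wo], [SW] for $\mathbb Q$.

## 3. Good functors, and the proof of (a)

Call a functor $M$ from $G$-sets to spectra *additive* if it sends disjoint unions to wedges. In simplicial degree $p$, the coend defining $H^G(Y;M)$ is the wedge of the spectra $M(O)$ over the orbits $O\subset Y_p$, by the Yoneda lemma. So for additive $M$,
$$H^G(Y;M)\simeq\operatorname*{hocolim}_{[p]\in\Delta^{\mathrm{op}}}M(Y_p).\tag{1}$$
Call $M$ *good* if it is additive and $H^G(-;M)$ sends $\mathcal F$-equivalences to equivalences. We must show that $E_P$ is good.

**Lemma 1.** *(i) If two terms of a fibre sequence of functors are good, so is the third. Homotopy colimits of good functors are good. In particular, so are wedges and rationalizations.*

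*(ii) If $H\in\mathcal F$ and $M$ is an additive functor on $H$-sets, then $S\mapsto M(S|_H)$ is good.*

*Proof.* Part (i) follows from (1). In (ii), formula (1) identifies the homology theory with $H^H(-;M)$. An $\mathcal F$-equivalence is a weak equivalence on the fixed points of every subgroup of $H$. Its realization is therefore an $H$-homotopy equivalence, and so it induces an equivalence on $H^H(-;M)$. ∎

**Proof of Theorem A(a).** Let $R$ be a unital $G$-ring. The degree $n$ term of the Hochschild complex of $R\rtimes_GS$ is
$$\bigoplus_{s_0,\dots,s_n\in S}\hom(s_1,s_0)\otimes\dots\otimes\hom(s_0,s_n)\;\cong\bigoplus_{g_0,\dots,g_n\in G}R^{\otimes(n+1)}\otimes\mathbb Z[S^{g_0\cdots g_n}],$$
naturally in $S$. Each term of the cyclic complex is a finite sum of such terms.

For an abelian group $V$, the functor $S\mapsto V\otimes\mathbb Z[S^g]$ is good: by (1) its homology on $Y$ is $H_*(Y^{\langle g\rangle};V)$, and $\langle g\rangle\in\mathcal F$. Both complexes vanish in negative degrees. Filtering them by degree and applying Lemma 1(i) shows that $E(R\rtimes_G-)$ is good. Now take $R=\tilde P$ and $R=\mathbb Z$ and pass to the fibre. ∎

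## 4. Inverting scalars

Let $C$ be a commutative unital $G$-ring. A *$(G,C)$-category* is a small pretriangulated $C$-linear dg category $\mathcal A$ with a strict $G$-action such that $g(f\phi)=g(f)g(\phi)$ for all $f\in C$ and all morphisms $\phi$.

For any dg category $\mathcal A$ with a strict $G$-action and any $G$-set $S$, let $\mathcal A\rtimes_GS$ be the dg category with objects $(a,s)\in\operatorname{ob}\mathcal A\times S$ and
$$\hom\big((a,s),(b,t)\big)=\bigoplus_{gs=t}\mathcal A(ga,b)\,g,\qquad(\phi g)(\psi h)=\phi\,g(\psi)\,gh .$$
The functor $K(\mathcal A\rtimes_G-)$ is additive by (K2). We call $\mathcal A$ *good* if this functor is good.

Let $a$ be an object of a $(G,C)$-category. Say that $f\in C$ *kills* $a$ if $f\cdot1_a=0$ in $H^0\mathcal A$, and that $f$ is *nilpotent on* $a$ if a power of $f$ kills $a$. The elements nilpotent on $a$ form a radical ideal. Write $a/f$ for the cone of $f\cdot 1_a$. The following hold in any $C$-linear triangulated category.

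- If $f$ kills $a$ and $f'$ kills $b$, then $ff'$ kills the cone of any map $a\to b$. In particular $f^2$ kills $a/f$.
- If $f$ kills $a$, then $a$ is a direct summand of $a/f$.
- The object $a/ff'$ is an extension of $a/f$ and $a/f'$, by the octahedral axiom.

Let $U\subset C$ be a $G$-stable multiplicative set. Let $\mathcal A_U\subset\mathcal A$ be the full subcategory of objects killed by some element of $U$. Let $U^{-1}\mathcal A$ have the objects of $\mathcal A$ and the morphism complexes $U^{-1}\mathcal A(a,b)$. Both are $(G,C)$-categories.

**Lemma 2.** *There is a fibre sequence, natural in $S$ and $\mathcal A$,*
$$K(\mathcal A_U\rtimes_GS)\to K(\mathcal A\rtimes_GS)\to K(U^{-1}\mathcal A\rtimes_GS).$$

*Proof.* Put $\mathcal B=\mathcal A\rtimes_GS$ and $\mathcal B'=U^{-1}\mathcal A\rtimes_GS$. The values $M(a,s)$ of a $\mathcal B$-module are complexes of $C$-modules, and a morphism $\phi g$ acts $g^{-1}$-semilinearly. Since $U$ is $G$-stable, the complexes $U^{-1}M(a,s)$ form a $\mathcal B'$-module.

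The functor $M\mapsto U^{-1}M$ is left adjoint to restriction, the counit is invertible, and both functors preserve quasi-isomorphisms. Hence restriction identifies $D(\mathcal B')$ with the full subcategory of those $M\in D(\mathcal B)$ on whose cohomology $U$ acts invertibly.

Such an $M$ is acyclic on $\mathcal A_U\rtimes_GS$. Conversely, if $M$ is acyclic on $\mathcal A_U\rtimes_GS$, then $M(a/u,s)$ is acyclic for all $a$, $s$ and $u\in U$. So $u$ acts invertibly on $H^*M(a,s)$. Now apply (K3). ∎

## 5. The filtration by supports

From now on $X$ is a $(G,\mathcal F)$-complex and $C=\mathbb Z^X$.

**Lemma 3.** *Let $n\ge0$, let $N$ be the set of nondegenerate $n$-simplices of $X$, and put $\beta=t_0\cdots t_n\in\mathbb Z^{\Delta^n}$.*

*(i) If $f\in C$ vanishes on the proper faces of $\sigma\in N$, then $\beta$ divides $f(\sigma)$.*

*(ii) For any family $(h_\sigma)_{\sigma\in N}$ in $\mathbb Z^{\Delta^n}$, there is an $f\in C$ that vanishes on $\operatorname{sk}_{n-1}X$ and satisfies $f(\sigma)=\beta h_\sigma$ for all $\sigma\in N$.*

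*(iii) If all $h_\sigma=1$, then $f$ can be chosen $G$-invariant.*

*Proof.* (i) For $n=0$ we have $\beta=1$. For $n>0$, the kernel of the $i$-th face map is $(t_i)$, and the $t_i$ are pairwise nonassociate primes in $\mathbb Z^{\Delta^n}\cong\mathbb Z[t_1,\dots,t_n]$.

(ii) All faces of $\beta h_\sigma$ vanish, so the data define a function on $\operatorname{sk}_nX$. The simplicial ring $\mathbb Z^{\Delta^\bullet}$ is a Kan complex. It is contractible, because multiplication by the edge $t_0\in\mathbb Z^{\Delta^1}$, which joins $0$ and $1$, is a homotopy between zero and the identity. Hence the function extends to $X$.

(iii) Nondegenerate simplices remain nondegenerate in $X/G$. Apply (ii) to $X/G$ and pull back. ∎

An object $a$ of a $(G,C)$-category is *supported in* a subcomplex $L\subset X$ if every function vanishing on $L$ is nilpotent on $a$.

**Theorem B.** *Let $\mathcal A$ be a $(G,C)$-category in which every object is supported in some finite subcomplex of $X$. Then $\mathcal A$ is good.*

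*Proof.* For $n\ge-1$, let $\mathcal A_n$ be the full subcategory of objects supported in a finite subcomplex of dimension at most $n$. It is stable under $G$, shifts and cones, and $\mathcal A=\bigcup\mathcal A_n$. The objects of $\mathcal A_{-1}$ are contractible, so $\mathcal A_{-1}$ is good. By (K2) and Lemma 1(i), it suffices to prove by induction that every $\mathcal A_n$ is good.

Fix $n\ge0$. Let $N$ and $\beta$ be as in Lemma 3, and let $c$ be an invariant function as in Lemma 3(iii).

*Step 1: an object $a\in\mathcal A_n$ lies in $\mathcal A_{n-1}$ if and only if $c$ is nilpotent on it.*

The condition is necessary because $c$ vanishes on $\operatorname{sk}_{n-1}X$. Conversely, suppose that $c$ is nilpotent on $a$, and that $a$ is supported in a finite subcomplex $L\subset\operatorname{sk}_nX$. Let $f$ vanish on $\operatorname{sk}_{n-1}L$. By Lemma 3 we can write $f(\sigma)=\beta h_\sigma$ for $\sigma\in N\cap L$, and choose $f'\in C$ with $f'(\sigma)=\beta h_\sigma^2$ for these $\sigma$. Then $f^2-cf'$ vanishes on $L$, so it is nilpotent on $a$. Hence so is $f$. Thus $a$ is supported in $\operatorname{sk}_{n-1}L$.

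By Lemma 2 with $U=\{1,c,c^2,\dots\}$ and the inductive hypothesis, it remains to show that $\mathcal Q=\mathcal A_n[c^{-1}]$ is good.

*Step 2: $\mathcal Q$ splits into pieces indexed by $N$.*

For $\sigma\in N$, use Lemma 3 to choose $d_\sigma\in C$ that vanishes on $\operatorname{sk}_{n-1}X$ and on $\sigma$, and equals $\beta$ on every other simplex of $N$. Let $\mathcal Q_\sigma\subset\mathcal Q$ be the full subcategory of objects on which $d_\sigma$ is nilpotent. Any function vanishing on $\operatorname{sk}_nX$ is nilpotent on every object of $\mathcal Q$. We check three properties.

- *Equivariance.* The function $g(d_\sigma)-d_{g\sigma}$ vanishes on $\operatorname{sk}_nX$. So $g\mathcal Q_\sigma=\mathcal Q_{g\sigma}$.

- *Orthogonality.* Let $x\in\mathcal Q_\sigma$ and $y\in\mathcal Q_\tau$ with $\sigma\ne\tau$. The function $(c-d_\sigma)(c-d_\tau)$ vanishes on $\operatorname{sk}_nX$. So it acts nilpotently on $H^*\mathcal Q(x,y)$, as do $d_\sigma$ and $d_\tau$. Hence $c^2$ acts nilpotently too. Since $c$ acts invertibly, $\mathcal Q(x,y)$ is acyclic.

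- *Generation.* Let $a$ be supported in a finite subcomplex $L\subset\operatorname{sk}_nX$. The function $f=c\prod_{\sigma\in N\cap L}d_\sigma$ vanishes on $L$, so some power $f^m$ with $m\geq 1$ kills $a$. Thus $a$ is a summand of $a/f^m$. In $\mathcal Q$, the latter is an iterated extension of the objects $a/c\simeq0$ and $a/d_\sigma\in\mathcal Q_\sigma$. So the $\mathcal Q_\sigma$ together generate $\mathcal Q$.

*Step 3: $\mathcal Q$ is good.*

Let $\Sigma\subset N$ be a set of orbit representatives, and let $G_\sigma\in\mathcal F$ be the stabilizer of $\sigma$. The inclusions give a dg functor, natural in the $G$-set $S$,
$$\coprod_{\sigma\in\Sigma}\mathcal Q_\sigma\rtimes_{G_\sigma}S\longrightarrow\mathcal Q\rtimes_GS.\tag{2}$$
Let $x\in\mathcal Q_\sigma$ and $y\in\mathcal Q_\tau$ with $\sigma,\tau\in\Sigma$. By Step 2, $\mathcal Q(gx,y)$ is acyclic unless $g\sigma=\tau$, that is, unless $\sigma=\tau$ and $g\in G_\sigma$. So (2) is a quasi-isomorphism on morphism complexes.

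Applying the dg functors $a\mapsto(a,s)$ to the generation property shows that the objects $(x,s)$ with $x\in\bigcup_{\sigma\in N}\mathcal Q_\sigma$ generate the target. Each of them is isomorphic to an object in the image of (2), since $(x,s)\cong(gx,gs)$. Hence (2) is a Morita equivalence, and (K1) and (K2) give
$$K(\mathcal Q\rtimes_GS)\simeq\bigvee_{\sigma\in\Sigma}K(\mathcal Q_\sigma\rtimes_{G_\sigma}S).\tag{3}$$
The right side is good by Lemma 1. ∎

## 6. Proper rings, and the proof of (b)

Put $U=1+\mathbb Z^{(X)}$, a $G$-stable multiplicative subset of $C$. A *$(G,C)$-algebra* is a unital $G$-ring with an equivariant unital homomorphism from $C$ to its centre.

**Corollary 4.** *Let $R\to R'$ be a map of $(G,C)$-algebras such that $U^{-1}R\to U^{-1}R'$ is an isomorphism. For $E=K$, $K\otimes\mathbb Q$ or $KH$, the functor*
$$S\mapsto\operatorname{fib}\big(E(R\rtimes_GS)\to E(R'\rtimes_GS)\big)$$
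*is good.*

*Proof.* Let $\mathcal P(R)$ be the dg category of bounded complexes whose terms are right modules of the form $R^m$. It is a $(G,C)$-category, with $G$ acting on the matrix entries of differentials and morphisms. It is generated by the $G$-fixed object $R$. So the inclusions
$$R\rtimes_GS\subset\mathcal P(R)\rtimes_GS,\qquad U^{-1}R\rtimes_GS\subset U^{-1}\mathcal P(R)\rtimes_GS$$
are Morita equivalences, and Lemma 2 gives a natural fibre sequence
$$K(\mathcal P(R)_U\rtimes_GS)\to K(R\rtimes_GS)\to K(U^{-1}R\rtimes_GS).$$

An object of $\mathcal P(R)_U$ is killed by $1-\mu$ for some $\mu\in\mathbb Z^{(X)}$. If $f$ vanishes on the finite complex $\operatorname{supp}\mu$, then $f=f(1-\mu)$ also kills the object. So $\mathcal P(R)_U$ is good by Theorem B, and likewise $\mathcal P(R')_U$.

Compare the fibre sequences for $R$ and $R'$. The first terms are good and the third terms agree. Lemma 1(i) now gives the claim for $K$, and hence for $K\otimes\mathbb Q$.

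Finally, $KH(-)=\operatorname{hocolim}_qK(-\otimes\mathbb Z^{\Delta^q})$. Apply the claim for $K$ to the maps $R\otimes\mathbb Z^{\Delta^q}\to R'\otimes\mathbb Z^{\Delta^q}$ and take the homotopy colimit. ∎

**Lemma 5.** *Let $E=K$, $K\otimes\mathbb Q$ or $KH$. If a group $H$ acts on an $E$-excisive ring $A$, then $B=A\rtimes H$ is $E$-excisive.*

*Proof.* For $KH$ use (E1). Otherwise let $k$ be as in (E2), and let $F\to k$ be a free resolution by right $\tilde A$-modules. By (E2), $F\otimes_{\tilde A}A$ is acyclic. As left $\tilde A$-modules,
$$\tilde B=\tilde A\oplus\bigoplus_{h\ne1}A,\qquad B=\bigoplus_{h\in H}A .$$
The first formula shows that $F\otimes_{\tilde A}\tilde B\to k$ is a free resolution over $\tilde B$. So $\operatorname{Tor}_*^{\tilde B}(k,B)$ is the homology of $F\otimes_{\tilde A}B$, which vanishes by the second formula. Apply (E2) again. ∎

**Proof of Theorem A(b).** Let $P$ be $E$-excisive and proper over the locally finite $(G,\mathcal F)$-complex $X$.

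We first extend the action of $\mathbb Z^{(X)}$ on $P$ to $C$. For a finite set $V$ of vertices, define $\mu_V\in C$ by
$$\mu_V(\sigma)=\sum_{i\,:\,\text{the $i$-th vertex of $\sigma$ is in }V}t_i .$$
By local finiteness, $\mu_V\in\mathbb Z^{(X)}$. Also $\mu_Vf=f$ whenever $V$ contains the vertices of $\operatorname{supp}f$. Since $P=\mathbb Z^{(X)}P$, any finite subset of $P$ is therefore fixed pointwise by some $\mu\in\mathbb Z^{(X)}$.

For $f\in C$ and $p\in P$, choose $\mu\in\mathbb Z^{(X)}$ with $\mu p=p$ and put $fp=(f\mu)p$. Another choice $\mu'$ gives the same element, since both equal $(f\mu\mu')p$. Using a common $\mu$ for the elements involved, the module and algebra identities follow from those over $\mathbb Z^{(X)}$. Equivariance follows because $g(\mu)$ fixes $g(p)$.

Thus $R=C\oplus P$, with product $(f,p)(f',p')=(ff',\,fp'+f'p+pp')$, is a $(G,C)$-algebra containing $P$ as an ideal. Each element of $P$ is annihilated by some $1-\mu\in U$, so $U^{-1}R\to U^{-1}C$ is an isomorphism. By Corollary 4, the functor
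$$M(S)=\operatorname{fib}\big(E(R\rtimes_GS)\to E(C\rtimes_GS)\big)$$
is good.

The maps $\tilde P\to R$ and $\mathbb Z\to C$ induce a natural transformation $E_P\to M$ of additive functors. On an orbit $G/H$ it is the map
$$E(\tilde P\rtimes H:P\rtimes H)\longrightarrow E(R\rtimes H:P\rtimes H).$$
This is an equivalence, since $P\rtimes H$ is $E$-excisive by Lemma 5. Hence $E_P\simeq M$ is good. ∎
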